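\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\title{\Large Characters and $K_0$ classify the automorphisms\\
of the resolvent algebra of an infinite system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
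\maketitle

\begin{abstract}
\noindent
Let $\fR$ be the resolvent algebra of an infinite dimensional symplectic
space, such as the test function space of a Bose field. It is shown that
two automorphisms of $\fR$ are approximately unitarily equivalent if and
only if they act in the same way on the characters of $\fR$ and on
$K_0(\fR)$. The action on characters is always that of an affine Bogoliubov
transformation. Besides these transformations and the inner automorphisms,
there are automorphisms of a third kind, termed vortices. They are labelled
by pairs of finite dimensional subspaces and carry an integer index. The
three kinds generate a dense subgroup of the automorphism group.
\end{abstract}

\section{Introduction}

The resolvent algebra $\fR$ of a real, nondegenerate symplectic space
$(X,\sigma)$ is the C*-algebra generated by the operators
\[
R_\xi=(\phi(\xi)-i)^{-1},\qquad \xi\in X,
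\]
where the fields $\phi(\xi)$ depend linearly on $\xi$ and satisfy
$[\phi(\xi),\phi(\eta)]=i\sigma(\xi,\eta)$. For finite dimensional $X$ it
acts faithfully in the Schr\"odinger representation. In general it is the
inductive limit of the algebras of the finite dimensional nondegenerate
subspaces. Buchholz and Grundling proposed it because, unlike the Weyl
algebra, it is preserved by many interacting dynamics \cite{BuGr}.

\medskip
This makes it a basic problem to find all its automorphisms. The problem was
raised by Buchholz and van Nuland at the end of \cite{BuNu}, where they
showed that the basic resolvents span $\fR$. Earlier work provides the
primitive ideals for finite systems \cite{Bu1} and a grading of $\fR$ by the
finite dimensional subspaces of $X$ \cite{GeIf}. It also provides dynamics
of infinite systems which preserve $\fR$ \cite{BuGr,Bu2} and others which do
not \cite{Ka}. We know of no earlier classification of the automorphisms. In
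this article we classify them, up to approximately inner ones, for all
infinite systems.

\medskip
Two families of automorphisms are evident. The first consists of the
\emph{approximately inner} automorphisms, the limits of nets $\Ad u$ with
$u\in\fR$ unitary. Here and below, automorphisms carry the topology of
pointwise norm convergence. The second consists of the affine Bogoliubov
transformations
\[
\beta_{T,b}:\ \phi(\xi)\mapsto\phi(T\xi)+b(\xi),
\]
where $T$ is a linear symplectic bijection of $X$ and $b$ is a real linear
functional. No topology on $X$ is involved. Let $\Aut_0$ be the group of
automorphisms which fix every character of $\fR$. It contains the first
family and meets the second only in the identity.

\medskip
These two families do not suffice. A phase which winds around the origin in
the plane of two commuting fields, as in the Aharonov--Bohm effect, leads to
an automorphism in $\Aut_0$ that moves classes in $K_0(\fR)$. Its index is
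of the type studied in \cite{AvSeSi}. There are analogues in all even
dimensions. To label them, write $\rad E=E\cap E^\perp$, where $\perp$
refers to $\sigma$. We call a pair $(E,F)$ of finite dimensional subspaces
$F\subsetneq E$ \emph{admissible} if $\dim E$ is even and either $\dim E=2$
or $F\not\subset\rad E$.

\begin{theorem*}
Let $X$ be infinite dimensional.
\begin{itemize}
\item[\rm(i)] Every automorphism of $\fR$ can be written uniquely as
$\beta_{T,b}\circ\gamma$ with $\gamma\in\Aut_0$.
\item[\rm(ii)] An element of $\Aut_0$ is approximately inner if and only if
it acts trivially on $K_0(\fR)$. Hence two automorphisms of $\fR$ are
approximately unitarily equivalent if and only if they act in the same way
on the characters and on $K_0(\fR)$.
\item[\rm(iii)] For each admissible pair $(E,F)$ there is a unitary function
$\Gamma_{E,F}$ of the fields $\phi(\xi)$, $\xi\in E$, called a vortex, such
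that $\Ad\Gamma_{E,F}\in\Aut_0$. The vortices and the inner automorphisms
generate a dense subgroup of $\Aut_0$. No nonempty product of nonzero powers
of distinct vortices is approximately inner.
\end{itemize}
\end{theorem*}

Part (i) is a short application of projective geometry to the ideal
structure found in \cite{BuGr,Bu1}. The main results are (ii) and (iii). We
prove them by approximating an automorphism on quotients of $\fR$ that
belong to subspaces of increasing dimension. The only obstruction at each
step is an index, and it can be removed by vortices. Consequences for
dynamics, and the questions left open, are discussed in the concluding
remarks.

\section{Proof of the theorem}

\subsection{Known facts}

The letters $E,F,H,N,Y$ denote finite dimensional subspaces of $X$, and $Y$
is always nondegenerate. We compute in the Schr\"odinger representation of a
sufficiently large nondegenerate subspace. Put $W(\xi)=e^{i\phi(\xi)}$. Let
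$\fR_E$ and $\fW_E$ be the C*-algebra and the von Neumann algebra generated
by the $R_\xi$, $\xi\in E$. The shift
$\phi(\xi)\mapsto\phi(\xi)+x(\xi)$ is denoted by $\tau_x$. For
$x_\xi=\sigma(\,\cdot\,,\xi)$ one has $\tau_{x_\xi}=\Ad W(\xi)$. We use the
following facts.

\medskip\noindent
(A) \cite{GeIf} Let $\fJ_E$ be the norm closure of the set of integrals
$\int_E f(\xi)W(\xi)\,d\xi$, $f\in L^1(E)$. The sum of the C*-algebras
$\fJ_E$ is direct and dense in $\fR$, and $\fJ_E\fJ_F$ is total in
$\fJ_{E+F}$. There is a homomorphism $\cP_E:\fR\to\fR_E$ which fixes $\fJ_F$
if $F\subset E$ and annihilates it otherwise. Thus
$\cP_E\cP_F=\cP_{E\cap F}$. If $E=Z\oplus E_1$ with $Z=\rad E$, and $\cH_1$
is the Schr\"odinger space of $E_1$, then
\[
\fJ_E=C_0(Z^*)\otimes\fK(\cH_1),\qquad
\fW_E=L^\infty(Z^*)\,\overline\otimes\,B(\cH_1).
\]
Here $\fK$ denotes the compact operators. The multiplier algebra satisfies
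$\fR_E\subset M(\fJ_E)\subset\fW_E$.

\medskip\noindent
(B) \cite[Prop.~4.7]{BuGr}, \cite[Sect.~3]{Bu1} If $\pi$ is an irreducible
representation, then $\Lambda=\{\xi:\pi(R_\xi)\neq0\}$ is a subspace on which
$\pi$ is regular. On $\rad\Lambda$ the fields are given by a linear
functional $\chi$. So $\pi(\fR)$ is the resolvent algebra of
$\Lambda/\rad\Lambda$, and this algebra determines the number
$n=\frac12\dim(\Lambda/\rad\Lambda)\le\infty$. Each pair $(\Lambda,\chi)$
with $n<\infty$ comes from exactly one equivalence class
$\pi_{\Lambda,\chi}$. The characters are the pairs with $n=0$.

\medskip\noindent
(C) \cite{Ma} $K_0(\fR)=\bigoplus_EK_0(\fJ_E)$. This follows from (A) by
split exactness and continuity. The summands are $\ZZ$ for even and $0$ for
odd $\dim E$.

\medskip\noindent
(D) A $C_0(\RR^r)$-linear automorphism of $C_0(\RR^r)\otimes\fK$ is
implemented by a unitary multiplier \cite[Ch.~5]{RaWi}. If $\fJ$ is stable
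and $\sigma$-unital, a unitary of $M(\fJ)/\fJ$ whose index in $K_0(\fJ)$
vanishes has a unitary lift. Indeed $K_1(M(\fJ))=0$, and the quotient is
$K_1$-injective \cite[Lem.~3.25]{LoNgSu}.

\medskip
It follows from (B) that
\begin{equation}\label{dist}
\dist(A,\fJ_E)=\sup_{F\subsetneq E}\|\cP_FA\|,\qquad A\in\fR_E.
\end{equation}
Moreover, given $A\in\fR$ and $\eps>0$, all but finitely many $E$ satisfy
\begin{equation}\label{fin}
\|\cP_EA-\cP_FA\|<\eps\quad\text{for some }F\subsetneq E.
\end{equation}
To see this, approximate $A$ by a finite sum of elements of algebras
$\fJ_{H_i}$, and let $F$ be the sum of those $H_i$ which lie in $E$.

\subsection{The action on characters}

Let $\alpha$ be an automorphism. It acts on irreducible representations by
$\pi\mapsto\pi\circ\alpha^{-1}$, preserving $n$. For finite $n$, the
characters which factor through $\pi_{\Lambda,\chi}$ are the
$(\Lambda',\chi')$ with $\rad\Lambda\subset\Lambda'\subset\Lambda$ and
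$\chi'$ extending $\chi$. They determine $(\Lambda,\chi)$. If $n=1$, they
form the one point compactification of a disjoint union of continuum many
lines. The added point $c=(\rad\Lambda,\chi)$ is the only one at which this
space is not locally Euclidean. We write $c\prec c'$ for each of its other
points $c'$. The relation $\prec$ is invariant under $\alpha$.

Every character $(\Lambda',\chi')$ with $\Lambda'\neq0$ has a predecessor:
take $\Lambda=\Lambda'+\RR\xi$ with $\xi\notin\Lambda'^\perp$. If $\Lambda'$
has finite dimension, the predecessors are exactly the restrictions to
hyperplanes. So $\alpha$ fixes the character $(0,0)$ and preserves the set
of characters with $\dim\Lambda'=k$, for each finite $k$. The connected
components of this set are the spaces $\Lambda'^*$. Hence $\alpha$ permutes
the lines and the isotropic planes of $X$. It also permutes the
nondegenerate planes, which correspond to the representations with $n=1$
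through which $(0,0)$ factors. Incidence is preserved. By the fundamental
theorem of projective geometry, these permutations are induced by a linear
bijection $T$ of $X$.

Let $E$ be an isotropic plane. Identifying $(TE)^*$ with $E^*$, we obtain a
bijection $\Psi$ of $E^*$. Since $\prec$ is preserved, $\Psi(\chi)(\xi)$
depends only on $\chi(\xi)$, for each $\xi\in E$. So
$\Psi(\chi)-\Psi(\chi')$ is always parallel to $\chi-\chi'$, and $\Psi$ is a
dilation followed by a translation. Any two lines of $X$ are orthogonal to a
third one, so the dilation factor does not depend on $E$. We rescale $T$ to
make it $1$. The translations define a function $b$ on $X$ which is linear
on isotropic planes. Given $\xi,\xi'$, choose $\eta,\eta'$ orthogonal to
both with $\sigma(\eta,\eta')=-\sigma(\xi,\xi')$. Then
\[
b(\xi+\xi')\pm b(\eta+\eta')=b(\xi\pm\eta)+b(\xi'\pm\eta')
=b(\xi)+b(\xi')\pm\bigl(b(\eta)+b(\eta')\bigr).
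\]
Adding the two equations shows that $b$ is linear. After composing $\alpha$
with a shift we may assume $b=0$.

A character $(E,\chi)$ is determined by its restrictions to lines. Hence
$\alpha$ now carries every $\pi_{E,\chi}$ to $\pi_{TE,\chi T^{-1}}$. Since
$\ker\cP_E=\bigcap_\chi\ker\pi_{E,\chi}$, there are isomorphisms
\[
\alpha_E:\fR_E\to\fR_{TE},\qquad \alpha_E\cP_E=\cP_{TE}\,\alpha,
\]
and $\alpha_{\RR\xi}(R_\xi)=R_{T\xi}$.

\medskip
Let $U$ be a unitary between the Schr\"odinger spaces of $Y$ and $TY$ which
implements $\alpha_Y$. For isotropic $N\subset Y^\perp$, the elements of
$\fR_{Y+N}$ are $\fR_Y$-valued functions on $N^*\cong(TN)^*$. We call $N$ a
\emph{spectator} if
\[
\alpha_{Y+N}(A)(z)=UA(z)U^*,\qquad A\in\fR_{Y+N},\ z\in N^*,
\]
and if the same holds for all subspaces of $N$.

There are spectators of every finite dimension. Indeed, as $\xi$ runs
through a basis of $Y$, the elements $\alpha(R_\xi)$ lie in the closed span
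of countably many $\fJ_{TH}$. Choose uncountably many isotropic
$N\subset Y^\perp$ of the given dimension which intersect pairwise in $0$.
Each $H\not\subset Y$ lies in at most one of the spaces $Y+N$. So for all
but countably many $N$ we have $\alpha_{Y+N}(R_\xi)=\alpha_Y(R_\xi)$ on the
basis, and likewise for the subspaces of $N$. At each $z$ the map
$\alpha_{Y+N}$ is implemented by some unitary $U_z$. Then $U^*U_z$ commutes
with the resolvents of the basis and is a scalar.

Now let $Y$ be a plane with basis $\xi_1,\xi_2$, and let $N$ be a spectator
with basis $\eta_1,\eta_2$. Put $\zeta_i=\xi_i+\eta_i$ and
$Y'=\RR\zeta_1+\RR\zeta_2$. We have
$\alpha_{Y+N}(R_{\zeta_i})=\alpha_{Y+\RR\eta_i}(R_{\zeta_i})$ and
$Y'\cap(Y+\RR\eta_i)=\RR\zeta_i$. Applying $\cP_{TY'}$ gives
$\alpha_{Y'}(R_{\zeta_i})=R_{T\zeta_i}$. The relation
$[R_\xi,R_\eta]=i\sigma(\xi,\eta)R_\xi R_\eta^2R_\xi$ then yields
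$\sigma(T\zeta_1,T\zeta_2)=\sigma(\zeta_1,\zeta_2)$. As $T$ preserves
orthogonality, $\sigma(T\xi_1,T\xi_2)=\sigma(\xi_1,\xi_2)$. So $T$ is
symplectic.

The automorphism $\beta_{T,0}^{-1}\alpha$ fixes all characters $(E,\chi)$.
These are weak* dense among the characters, so it belongs to $\Aut_0$. Since
$T$ and $b$ can be read off from the action on characters, part (i) is
proved.

\subsection{Implementing unitaries}

Spectators allow us to replace an automorphism by one which involves only
finitely many fields.

\begin{lemma}\label{impl}
Let $\alpha\in\Aut_0$ and let $U\in\fW_Y$ implement $\alpha_Y$. Then $\Ad U$
defines an element of $\Aut_0$, which acts trivially on $K_0(\fR)$ if
$\alpha$ does. There are unitaries $U_E\in\fW_E$, $E\subset Y$, such that
$U_Y=U$ and
\begin{equation}\label{loc}
\cP_H\circ\Ad U=\Ad U_{H\cap Y}\circ\cP_H\quad\text{for all }H.
\end{equation}
\end{lemma}

\begin{proof}
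Choose a spectator $N$ and a linear map $\lambda:Y\to N$ with kernel $E$.
The symplectic map $L=1+\lambda$ induces a normal isomorphism
$\hat L:\fW_Y\to\fW_{LY}$ which fixes $\fW_E$. The automorphism
$\hat L^{-1}\alpha_{LY}\hat L$ of $\fR_Y$ fixes all characters and is
implemented by a unitary $U_E$. It agrees with $\alpha_E$ on $\fR_E$, since
$\alpha_{LY}=\cP_{LY}\alpha_{Y+N}=\cP_{LY}\alpha_Y$ there and $LY\cap Y=E$.

The shifts of the variable $z\in N^*$ commute with $\alpha_{Y+N}$ and with
$\cP_{LY}$. Hence $\Ad U_E$ commutes with all $\tau_{z\circ\lambda}$, that
is, with the shifts by functionals vanishing on $E$. For
$\xi\in Y\cap E^\perp$ it thus commutes with $\Ad W(s\xi)$, $s\in\RR$, and
so it adds a constant to $\phi(\xi)$. The constant is $0$ because characters
are fixed. Therefore $U_E$ lies in the commutant of $\fW_{Y\cap E^\perp}$ in
$\fW_Y$, which is $\fW_E$.

Apply this construction to a pair $Y\subset\tilde Y$ in place of
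$E\subset Y$. It gives a unitary in $\fW_Y$ implementing $\alpha_Y$, hence a
multiple of $U$. So $\Ad U$ is an automorphism of $\fR_{\tilde Y}$ which is
conjugate to some $\alpha_{L\tilde Y}$. As $\tilde Y$ is arbitrary and
$\cP_{L\tilde Y}$ is a split surjection, the first assertions follow.

We check \eqref{loc} on $R_\xi$. Both sides vanish if $\xi\notin H$. Let
$\xi\in H$, put $E=H\cap Y$, and write $\xi=\xi_0+\zeta$ with $\xi_0\in Y$
and $\zeta\in Y^\perp$. For $\zeta\neq0$, the algebra $\fR_{Y+\RR\zeta}$
consists of functions of the variable $\phi(\zeta)$. Neither this algebra of
functions nor its grading depends on $\zeta$. Taking $\zeta$ in a spectator
shows that $UR_\xi U^*\in\fR_{Y+\RR\zeta}$. So we have to prove
\[
\cP_{E+\RR\xi}(UR_\xi U^*)=U_ER_\xi U_E^*.
\]
If $\xi_0\in E$, the projection acts pointwise as $\cP_E$, and the equation
holds because $U_E$ implements $\alpha_E$. Otherwise $\zeta\ne0$ and we may
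take $\zeta=\lambda\xi_0$. Then $LY\cap(Y+\RR\zeta)=E+\RR\xi$, so the left
side is $\alpha_{LY}(R_{L\xi_0})=\hat L(U_ER_{\xi_0}U_E^*)=U_ER_\xi U_E^*$.
\end{proof}

We measure the action of an operator on the resolvents uniformly under
shifts. With $r_t=(\phi(\xi)+t-i)^{-1}$, put
\[
d_\xi(A)=\sup_{t\in\RR}\|[A,r_t]\|,\quad
\mu_\xi(A)=\int_0^1\tau_{sx_\xi}(A)\,ds,\quad
|A|_\xi=\|\mu_\xi(A^*A)\|^{1/2}.
\]
The seminorm $d_\xi$ obeys the Leibniz inequality. It is invariant under
shifts, and under taking adjoints because $1+2ir_t$ is unitary. We claim
that
\begin{equation}\label{est}
d_\xi(A)\le\int_0^\infty e^{-s}\|\tau_{sx_\xi}(A)-A\|\,ds,\qquad
d_\xi(A)\le6\,(|A|_\xi+|A^*|_\xi).
\end{equation}
The first bound follows from $r_t=i\int_0^\infty e^{-s-ist}W(-s\xi)\,ds$.
The same formula and Plancherel's theorem give
\[
\int r_t^*A^*Ar_t\,dt=2\pi\int_0^\infty e^{-2s}\tau_{sx_\xi}(A^*A)\,ds
\le9\,|A|_\xi^2 .
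\]
Integrating $Ar_0\psi=Ar_t\psi+tAr_tr_0\psi$ over $0\le t\le1$ yields
$\|Ar_0\|\le6|A|_\xi$. The same bound holds for every $r_t$ and $r_t^*$,
which proves \eqref{est}.

\medskip
From now on we fix $Y$ and vectors $\xi_1,\dots,\xi_m\in Y$. We abbreviate
the subscript $\xi_j$ to $j$ and put $d=\max_jd_j$. The unitary $U_E$ may
depend discontinuously on the central variables. This can be repaired at a
small cost.

\begin{lemma}\label{cont}
For every $\eps>0$ there is a central unitary $c\in\fW_E$ with $d(c)<\eps$
and $U_Ec\in M(\fJ_E)$.
\end{lemma}

\begin{proof}
Write $E=Z\oplus E_1$ as in (A). By \eqref{loc}, $U_E$ normalizes $\fJ_H$
whenever $H\cap Y=E$. By (D), it is then a multiplier of $\fJ_H$ times a
central unitary of $\fW_H$. For $H=E$ this gives $U_E=uV$, where
$V\in M(\fJ_E)$ and $u$ is a unimodular function on $Z^*$.

Let $G\subset Z^*$ be a subspace. We call a function $f$
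\emph{$G$-continuous} if $x\mapsto f(x+\cdot)|_G\in L^2_{\rm loc}(G)$ agrees
almost everywhere with a continuous map. Choose an isotropic
$\tilde G\subset E_1^\perp$ with $\tilde G\cap Y=0$ which is mapped
isomorphically onto $G$ by $\xi\mapsto x_\xi|_Z$. For $H=E+\tilde G$ we have
$\fJ_H=C_0(Z^*/G)\otimes\fK(L^2(G)\otimes\cH_1)$, and $V$ multiplies this
algebra. Hence $u$ has the following property.
\begin{itemize}
\item[$(*)$] For every $G$, it is the product of a $G$-invariant and a
$G$-continuous unimodular function.
\end{itemize}
We show by induction on $\dim Z$ that for any $u$ with this property there
are continuous unimodular $u'$ with $d(\bar uu')$ arbitrarily small. This
proves the lemma. The case $Z=0$ is trivial.

Let $\ell$ be a line and write $u=vw$, with $v$ $\ell$-invariant and $w$
$\ell$-continuous. A $G$-continuous function is $(G+\ell)$-continuous, and
the converse holds for $\ell$-invariant functions. Applying $(*)$ to
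$G+\ell$, we see that $v$, and hence $w$, satisfies $(*)$. We also see that
both are $\ell'$-continuous if $u$ is. The induction hypothesis applies to
$v$, which is a function on $Z^*/\ell$. Removing such factors one after
another, we may assume that $u$ is $\RR x_j$-continuous for each $j$ with
$x_j|_Z\ne0$. The other seminorms $d_j$ vanish on the centre.

By mollification and a partition of unity there is then a continuous $a$
with $|a-u|_j<\eps$ for these $j$. Divide $Z^*$ into a locally finite family
of cubes, with faces transversal to the $x_j$, on each of which $a$
oscillates by less than $\eps$. Let $\Omega$ be an open neighbourhood of the
faces, so thin that $|1_\Omega|_j<\eps$. On each cube minus $\Omega$, let
$h$ be constant and equal to an argument of some value of $a$ on that cube.
Extend $h$ to a continuous real function on $Z^*$. Outside $\Omega$ we have
$|e^{ih}-u|\le2|a-u|+2\eps$. So $|e^{ih}-u|_j\le6\eps$, and \eqref{est}
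completes the proof.
\end{proof}

\subsection{The index}

Fix $0\neq E\subset Y$ and write $\fJ=\fJ_E$, $\fM=M(\fJ)$ and $Z=\rad E$.
We regard the $x_j$ as elements of $E^*$. For a C*-algebra $\mathfrak A$,
let $\mathfrak A_\infty$ be the algebra of bounded sequences modulo null
sequences. A bounded sequence $A_n$ is \emph{slow along} a subspace
$S\subset E^*$ if $\|\tau_x(A_n)-A_n\|\to0$ uniformly for $x$ in bounded
subsets of $S$. For flows, such sequences form the almost fixed point
algebra of \cite{BrKi}. The algebra $\fJ$ has an increasing approximate unit
which is slow along $E^*$, namely
$e_n=(1+n^{-1}\sum_l\phi(\eta_l)^2)^{-1}$ for a basis $\eta_l$ of $E$. All
approximate units below are of this kind.

For $A\in\fM$ put
\[
d^\infty_\xi(A)=\inf_{K\in\fJ}d_\xi(A+K)=\lim_nd_\xi((1-e_n)A),\qquad
d^\infty=\max_jd_j^\infty .
\]
Let $\fD\subset\fM_\infty$ be the C*-algebra of sequences with
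$d(A_n)\to0$. Its image $\overline\fD$ in $(\fM/\fJ)_\infty$ consists of the
sequences with $d^\infty(A_n)\to0$. The maps $\mu_j$ commute and leave both
algebras invariant. For $I\subset\{1,\dots,m\}$ put
$\mu_I=\prod_{i\in I}\mu_i$.

Choose mutually orthogonal pairs $\zeta_j,\zeta_j'\in Y^\perp$ with
$\sigma(\zeta_j',\zeta_j)=1$, and put $\hat\xi_j=\xi_j+\zeta_j$. Then
$d_j(A)=\|[A,R_{\hat\xi_j}]\|$ for $A\in\fW_Y$. The space $H_I$ spanned by
$\hat\xi_i,\zeta_i'$, $i\in I$, is nondegenerate and meets $Y$ in $0$. In
its Schr\"odinger representation we take the $\phi(\zeta_i')$ as position
operators. Let $p_I\in\fJ_{H_I}$ be the projection onto the indicator
function of $[0,1]^I$. The map
$\eta\mapsto\eta-\sum_{i\in I}x_i(\eta)\zeta_i'$ embeds $Y$ symplectically
into $H_I^\perp$. Let $\iota$ be the induced embedding of $\fW_Y$. One
checks on Weyl operators that
\begin{equation}\label{comp}
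p_IAp_I=\iota(\mu_I(A))\,p_I,\qquad A\in\fW_Y.
\end{equation}

The elements of $\fD$ commute asymptotically with the $R_{\hat\xi_i}$ and
exactly with the $R_{\zeta_i'}$. Hence they commute asymptotically with
$\fJ_{H_I}$, and \eqref{comp} shows that $\mu_I$ is multiplicative on $\fD$.
Translating the indicator function gives a projection which is equivalent to
$p_I$ in $\fJ_{H_I}$, and it replaces $\mu_I(A)$ in \eqref{comp} by a shift
of it. So $\mu_j(A)$ is slow along $x_j$ for $A\in\fD$. Thus \emph{the
$\mu_j$ are commuting idempotent endomorphisms of $\fD$ and of
$\overline\fD$}.

In particular, let $V_n\in\fM$ be unitaries with $d^\infty(V_n)\to0$. Then
$\mu_I(V_n)$ is invertible modulo $\fJ$ for large $n$. We denote its index
by
\[
\nu_I(V_n)\in K_0(\fJ).
\]
It is additive under products of such sequences. Since
$\fJ_{E+H_I}=\iota(\fJ)\otimes\fJ_{H_I}$, we can regard it as an element of
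the summand $K_0(\fJ_{E+H_I})$ of $K_0(\fR)$.

\begin{lemma}\label{index}
Let $V_n=U_n'c_n$ be as above, where $U_n',c_n\in\fW_E$ are unitary,
$d(c_n)\to0$ and $U_n'p_IU_n'^*\in\fR$. With a suitable sign convention for
the index,
\[
[U_n'p_IU_n'^*]-[p_I]=\nu_I(V_n)\quad\text{for large }n.
\]
\end{lemma}

\begin{proof}
Put $p=p_I$ and $\tilde\fJ=\fJ_{E+H_I}$. Both $p$ and $V_n$ multiply
$\tilde\fJ$. The commutator $[V_n,p]$ tends to $0$ modulo $\tilde\fJ$, and
$[c_n,p]$ tends to $0$ in norm. So there are projections
$q_n\in p+\tilde\fJ$ whose distances from $V_npV_n^*$ and from
$U_n'pU_n'^*$ tend to $0$. The left side of the equation is therefore the
relative class of $(q_n,p)$ in $K_0(\tilde\fJ)$. Choose unitary multipliers
$s_n\to1$ such that $s_nV_np$ is a partial isometry from $p$ to $q_n$. Up to
a universal sign, the relative class is the index of $ps_nV_np$, hence that
of $pV_np$. Now use \eqref{comp}.
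\end{proof}

\subsection{The index is the only obstruction}

We need a lemma on the K-theory of slow sequences. Its proof uses Atiyah's
rotation trick \cite{At}. Write $\fK=\fK(\ell^2)$, with trivial action of the
shifts. Given $S\subset E^*$, let $\fI$ and $\fN$ be the algebras of
sequences slow along $S$ in $(\fJ\otimes\fK)_\infty$ and
$M(\fJ\otimes\fK)_\infty$, respectively.

\begin{lemma}\label{kth}
The natural map $K_0(\fI)\to\prod_nK_0(\fJ)/\bigoplus_nK_0(\fJ)$ is
injective.
\end{lemma}

\begin{proof}
A class $\kappa$ is represented by a slow sequence of projections $p_n$ in a
fixed matrix algebra over the unitization of $\fJ\otimes\fK$. We first show
that $\kappa$ does not change if the $p_n$ are moved along paths of
arbitrary lengths, provided the scalar part is constant and slowness is
uniform on the paths. Subdivide the $n$-th path into projections
$p^0,\dots,p^L$ with steps shorter than $1/n$. The sums
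$p^1\oplus\dots\oplus p^{L-1}$ define a projection $P$ over $\fN$, the
number of summands being absorbed into $\ell^2$. Asymptotically,
$p^0\oplus P$ equals $P\oplus p^L$, which arises from $p^L\oplus P$ by a
cyclic permutation. Join this permutation to $1$ by scalar unitaries, along
a path of length at most $\pi$. All summands agree modulo $\fJ\otimes\fK$.
So we obtain a homotopy over $\fN$ from $p^0\oplus P$ to $p^L\oplus P$ which
is constant modulo $\fI$. Hence $[p^0]-[p^L]=0$ in $K_0(\fI)$.

Choose the complement $E_1$ in (A) such that $S=S_0\oplus S_1$ with
$S_0\subset Z^*$ and $S_1\subset E_1^*$. Let $\cH_2$ be a second copy of
$\cH_1$. The sequences in $\fK(\cH_2)$ which are slow in all directions have
a $K_0$-class $\omega$ whose terms all equal $1\in\ZZ$. For one degree of
freedom, take the graph projections of $a/n$, where $a$ is the annihilation
operator, cf.\ \cite{ElNaNe}. In general take exterior products.

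The exterior product $\kappa\times\omega$ has a representative over
$C_0(Z^*)\otimes\fK(\cH_1\otimes\cH_2)\otimes\fK$ which is slow along
$S_0\oplus S_1\oplus E_1^*$. If $\cH_2$ is absorbed into $\ell^2$, this
product is $\kappa$ itself. Now rotate $E_1\oplus E_1$ through the angles
from $0$ to $\pi/2$. Then apply the dilations $f(z)\mapsto f(\lambda z)$ of
$C_0(Z^*)$, with $\lambda$ decreasing from $1$ to some $\lambda_n>0$. The
representative stays uniformly slow along $S$. So $\kappa$ is the product of
a Bott class on $\cH_1$ and the dilated class $\kappa'$ of $\kappa$, which
now lives on $Z^*$ and $\cH_2$. Since $S$ does not act on $\cH_2$, we may
regard $\kappa'$ as a class of sequences which are slow along $S_0$ only.

Suppose that the terms of $\kappa$ vanish in $K_0(\fJ)$. Then each $p_n$ is
homotopic to its scalar part, in a matrix algebra whose size can be fixed
because $\fJ\otimes\fK$ is stable. If $\lambda_n$ decreases fast enough, the
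dilated paths are uniformly slow along $S_0$. By the first paragraph,
$\kappa'=0$. Hence $\kappa=0$.
\end{proof}

For $F\subset E$, let $\theta_F(I)=1$ if $\xi_i\in F^\perp$ for all
$i\in I$, and $\theta_F(I)=0$ otherwise. For even $\dim E$ we identify
$K_0(\fJ)$ with $\ZZ$. The next lemma is the central step of the proof.

\begin{lemma}\label{lift}
Let $V_n\in\fM$ be unitaries with $d^\infty(V_n)\to0$. For large $n$, the
function $I\mapsto\nu_I(V_n)$ is an integral combination of the functions
$\theta_F-\theta_E$ with $(E,F)$ admissible. If it vanishes for large $n$,
there are unitaries $u_n\in1+\fJ$ with $d(u_n^*V_n)\to0$.
\end{lemma}

\begin{proof}
Let $w\in\overline\fD$ be the class of $(V_n)$. In
$w=\mu_1(w)\cdot\mu_1(w)^*w$, the first factor is fixed by $\mu_1$ and the
second is mapped to $1$. Splitting each factor in this way with
$\mu_2,\dots,\mu_m$ gives an ordered product of unitaries
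\[
w=\prod_Iw_I,\qquad \mu_i(w_I)=w_I\ \ (i\in I),\qquad
\mu_j(w_I)=1\ \ (j\notin I).
\]
Let $m_I$ be the sequence of indices of $w_I$. Fix $I$, let $S$ be the span
of the $x_i$, $i\in I$, and let $F=F_I\subset E$ be the annihilator of $S$.
Applying $\mu_I$ to a lift in $\fD$ shows that $w_I$ has a lift $a$ which is
slow along $S$. If $x_j\in S$ for some $j\notin I$, then
$w_I=\mu_j(w_I)=1$. We discard these $I$ and make the following claim about
the others.

\smallskip
\emph{Claim. If $m_I=0$, or if $F\subset Z$ and $\dim E\neq2$, then $w_I$
lifts to a unitary in $\fD$.}

\smallskip
The claim implies the lemma. Indeed,
\[
\nu_K=\sum_{I\supset K}m_I=\sum_Im_I\theta_{F_I}(K)
=\sum_Im_I(\theta_{F_I}-\theta_E)(K),
\]
since $\sum_Im_I=\nu_\emptyset=0$. A unitary lift forces $m_I=0$, so only
admissible pairs contribute. If all $\nu_K$ vanish, so do all $m_I$. The
product $y\in\fD$ of the lifts is then congruent to $V$ modulo $\fJ_\infty$,
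and $u=Vy^*$ is represented by unitaries $u_n\in1+\fJ$.

To prove the claim, call a sequence $B$ \emph{negligible} if $|B_n|_j\to0$
for all $j\notin I$. This property is preserved by left multiplication with
bounded sequences, and by right multiplication with sequences slow along
$E^*$. By \eqref{est}, a unitary $y$ belongs to $\fD$ if it is slow along
$S$ and $y-1$ is negligible. If $y$ is any unitary lift of $w_I$, then
$\mu_j((y-1)^*(y-1))=\mu_j(2-y-y^*)$ lies in $\fJ_\infty$ for $j\notin I$.
Multiplying $y-1$ on the right by $1-e$, with $e$ a sufficiently advanced
subsequence of the approximate unit, we get
\begin{equation}\label{split}
y=1+B+K,\qquad B\text{ negligible},\quad K\in\fJ_\infty .
\end{equation}
We suppress the index $n$ and distinguish two cases.

\medskip\noindent
(1) \emph{Let $F\subset Z$.} Then $S$ contains $E_1^*$. The Berezin symbol
and the Toeplitz quantization in the variables of $E_1$ are unital
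completely positive maps between $\fM$ and $C_b(E^*)$. They commute with the
shifts and map $\fJ$ and $C_0(E^*)$ into each other. Their composites are
Gaussian averages over $E_1^*$. On sequences slow along $S$ they are
therefore mutually inverse, hence *-isomorphisms. So we may work with
functions on $E^*$.

After smoothing along $S$, the gradient $\nabla_Sa$ tends uniformly to $0$,
and $|a|$ is close to $1$ outside some ball. There we can write
$a/|a|=e^{ih}$ with $h$ continuous, unless $\dim E=2$ and the winding number
of $a$ is nonzero. In dimension two the winding number is $\pm m_I$. This is
clear for isotropic $E$. For nondegenerate $E$ it holds because both numbers
are additive, the Toeplitz operator with symbol $x/|x|$ has index $\pm1$,
and winding number zero yields a unitary lift by the next paragraph.

Use coordinates $(s,t)$ on $E^*$ with $s\in S$. After cutting $h$ off near
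the ball, it is defined everywhere, $\nabla_Sh$ is bounded, and
$|\nabla_Sh|\le\delta$ outside a box $|s|,|t|\le R$. Here
$\delta=\delta_n\to0$. Choose $0<\lambda_0\le1$ with
$\lambda_0\|\nabla_Sh\|\le\delta$. Choose a smooth function $\lambda$ with
values in $[\lambda_0,1]$ and $|s|\,|\nabla_S\lambda|\le1$, which equals
$\lambda_0$ for $|s|\le R/\lambda_0$, $|t|\le R$ and equals $1$ outside a
compact set. Replace $h(s,t)$ by $h(\lambda(s,t)s,t)$. Now
$|\nabla_Sh|\le2\delta$ everywhere. So $y=e^{ih}$ is a unitary lift of $w_I$
which is slow along $S$.

It remains to make $y-1$ negligible. After enlarging $\delta_n\to0$, we have
$\mu_j(|y-1|^2)\le\delta$ outside a compact set $C$, for all $j\notin I$.
Choose $\eta\in F$ with $x_j(\eta)\ne0$ for these $j$, and regard it as a
linear function on $E^*$. Given $\eps>0$, let $k$ be a smooth real
$2\pi$-periodic function such that $t+k(t)\in2\pi\ZZ$ outside one interval
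of length $\eps$ in each period. Let $0\le\chi\le1$ be smooth and compactly
supported, with $|\nabla\chi|\le\delta$ and $\chi=1$ on the sets
$C+[0,1]x_j$. Put
\[
y'=\exp i\bigl(h+\chi\,[k(h+L\eta)-k(L\eta)]\bigr).
\]
This is another lift of $w_I$. Since $\eta$ is constant along $S$, we have
$|\nabla_Sy'|\le C_\eps\delta$ and $|y'-1|\le C_\eps|y-1|$, with $C_\eps$
independent of $L$. Consider a segment $x+[0,1]x_j$ with $x\in C$. On it,
$y'=1$ unless $h+L\eta$ or $L\eta$ lies in one of the exceptional intervals.
As $h$ is uniformly continuous on compact sets, this happens on a fraction
less than $\eps$ of each such segment once $L$ is large. So
$|y'-1|_j^2\le4\eps+C_\eps^2\delta$. Letting $\eps=\eps_n$ tend to $0$
sufficiently slowly, we obtain $y'\in\fD$.

\medskip\noindent
(2) \emph{Let $F\not\subset Z$ and $m_I=0$.} Now $\fJ$ is stable, so by (D)
$w_I$ has a unitary lift $v\in\fM_\infty$, which need not be slow. By
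Lemma~\ref{kth}, the index of $w_I\oplus1\in\fN/\fI$ vanishes in $K_0(\fI)$.
Hence a matrix amplification of it has a unitary lift. Absorbing the
matrices into $\ell^2$, we find a unitary $y\in\fN$ with $y\equiv v\oplus1$
modulo $(\fJ\otimes\fK)_\infty$. Here $v$ occupies the first summand of
$\ell^2$.

Write $y=1+B+K$ as in \eqref{split}. Take a sequence $e$ from an approximate
unit of $\fJ\otimes\fK$ such that $eK=K=Ke$ asymptotically, and put
\[
\rho=\begin{pmatrix}\cos\frac\pi2e&-\sin\frac\pi2e\\
\sin\frac\pi2e&\cos\frac\pi2e\end{pmatrix},\qquad
y'=\rho^*(1\oplus y^*)\rho\,(y\oplus1).
\]
Asymptotically $\rho(K\oplus0)=(0\oplus K)\rho$. Hence
\[
y'-1=\rho^*(1\oplus y^*)\bigl[\rho(B\oplus0)-(0\oplus B)\rho\bigr]
\]
is negligible. Moreover, $y'$ is slow along $S$ and congruent to
$\tilde v=v\oplus1\oplus y^*$. We identify $\ell^2\oplus\ell^2$ with
$\ell^2$, keeping the first summand, and denote the inclusion of that
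summand by $\jmath$.

We still have to dispose of $\ell^2$. Choose $\eta\in F\setminus Z$ with
$x_j(\eta)\neq0$ for all $j\notin I$. The field $Q=\phi(\eta)$ has a
conjugate field in $E$, so $\fJ=\fK(L^2(\RR))\otimes\fJ'$ with $Q$ the
position operator. Let $\Omega\subset\RR$ be a Borel set of measure at most
$\delta$ which meets every interval in a set of positive measure. Divide
$\RR$ into intervals $\Delta$ of length $\delta$. Each $L^2(\Delta\cap\Omega)$
has infinite dimension, so there is a unitary
\begin{equation}\label{hotel}
\Theta:L^2(\RR)\otimes\ell^2\to L^2(\RR),\qquad
\Theta^*-\jmath=(\Theta^*-\jmath)1_\Omega(Q),
\end{equation}
which maps each $L^2(\Delta)\otimes\ell^2$ onto $L^2(\Delta)$. It carries
$\fJ\otimes\fK$ onto $\fJ$. A shift with $x(\eta)=0$ acts on the first
factor as $\Ad e^{icQ}$ for some $c$, and
$\|\tau_x(\Theta)-\Theta\|\le|c|\delta$. Also
$|1_\Omega(Q)|_j^2\le\delta/|x_j(\eta)|$, and $\|1_\Omega(Q)K'\|\to0$ as
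$\delta\to0$ for each fixed $K'\in\fJ$. We let $\delta=\delta_n$ tend to $0$
so fast that $1_\Omega(Q)$ asymptotically annihilates, on both sides, the
elements of $\fJ$ which occur below.

The unitary $\Theta y'\Theta^*$ is slow along $S$, and it differs from $1$
by a negligible sequence. So it lies in $\fD$. We show the same for
$g=v^*\hat v$, where $\hat v=\Theta\tilde v\Theta^*$. Since
$\tilde v\jmath=\jmath v$,
\[
g-1=v^*\Theta\bigl[\tilde v(\Theta^*-\jmath)-(\Theta^*-\jmath)v\bigr].
\]
This is negligible by \eqref{hotel} and by \eqref{split} applied to $v$.
Next write $v=a+K'$ with $K'\in\fJ_\infty$, and put
$K_x=(\tau_x(K')-K')v^*$. For $x$ in the unit ball of $S$, the $n$-th terms
of the $K_x$ form a compact subset of $\fJ$. Asymptotically, and uniformly
in these $x$,
\[
\tau_x(v)v^*=1+K_x,\qquad
\tau_x(\hat v)\hat v^*=1+\Theta\jmath K_x\jmath^*\Theta^*=1+K_x .
\]
Hence $g$ is slow along $S$. Thus $\Theta y'\Theta^*g^*$ is a unitary in
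$\fD$. It is congruent to $\hat vg^*=v$, so it lifts $w_I$.
\end{proof}

\subsection{Vortices}

All indices allowed by Lemma~\ref{lift} do occur.

\begin{lemma}\label{vortex}
For each admissible pair $(E,F)$ there is a unitary
$\Gamma=\Gamma_{E,F}\in\fM$ with $d_\xi^\infty(\Gamma)=0$ for all $\xi\in X$,
such that $\nu_I(\Gamma)=\theta_F(I)-\theta_E(I)$ for every choice of
$Y\supset E$ and of the $\xi_j$. One has $\Ad\Gamma\in\Aut_0$, and
$\cP_H\circ\Ad\Gamma$ equals $\Ad\Gamma\circ\cP_H$ if $H\supset E$ and
$\cP_H$ otherwise.
\end{lemma}

\begin{proof}
Call $A\in\fM$ \emph{flat} along $\xi$ if $s\mapsto\tau_{sx_\xi}(A)-A$ is a
norm continuous function with values in $\fJ$. Call it \emph{thin} along
$\xi$ if $\mu_\xi(A^*A)\in\fJ$. We use the same terms for matrices. The flat
elements form a *-algebra. The thin ones form a left ideal, which is stable
under right multiplication by flat elements. Let $w$ be unitary modulo
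$\fJ$. If $w$ is flat, then $\mu_\xi(w)\equiv w$ modulo $\fJ$. If $w-1$ is
thin, then $\mu_\xi(w)\equiv1$. In both cases $d_\xi^\infty(w)=0$, by
\eqref{est}.

For admissible $(E,F)$, and also for $F=E$, we construct $w_F\in\fM$ with
the following properties. It is unitary modulo $\fJ$ and has index $1$. It
is flat along every $\xi\in F^\perp$, and $w_F-1$ is thin along every other
$\xi$.

Let $D=\sum_l\gamma_l\phi(\eta_l)$, with Clifford matrices $\gamma_l$ and a
basis $\eta_l$ of $E$. Let $B$ be a chiral part of $D(1+D^2)^{-1/2}$. This
is a $k\times k$ matrix over $\fM$, with $k=1$ if $\dim E=2$. It is unitary
modulo $\fJ$. It is flat along every $\xi$, because shifts perturb $D$ by
constant matrices and the resolvents of $D$ have entries in $\fJ$. Its index
is the product of the Bott class of $Z^*$ and the indices of annihilation
operators, so it generates $K_0(\fJ)$. We choose the chirality to make it
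$1$. If $\dim E=2$, put $w_0=B$.

Let $E$ be an isotropic plane, with coordinates $q_1,q_2$ on $E^*$. If $F$
is a line, we take for $q_2$ a field belonging to $F$. Let $\vartheta$ be a
smooth real function with $\vartheta(t)=0$ for $t\le0$ and $\vartheta(t)=1$
for $t\ge1$. Outside a large disc put
\[
w_F=e^{2\pi i\vartheta(q_1q_2)},\qquad
w_E=e^{2\pi i\vartheta(q_1(q_2-q_1^2))}\qquad\text{for }q_1\geq1,
\]
and $w_F=w_E=1$ for $q_1<1$. Extend these functions continuously to the
disc. They differ from $1$ in walls of vanishing thickness along a half line
and half a parabola, respectively, and $\partial w_F/\partial q_1$ vanishes
at infinity. For suitably oriented coordinates they have the required
properties.

In the remaining cases $F\not\subset Z$. Let $\eta\in E\setminus Z$. Use
\eqref{hotel} with $\delta=2^{-l}$ and pairwise disjoint sets $\Omega_l$,
$l\geq1$. Restricting to $k$ summands of $\ell^2$ other than the first, we
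obtain isometries $\Theta_l:L^2(\RR)^k\to L^2(\Omega_l)$. Pass to a
subsequence of the approximate unit, with $e_0=0$, such that
$f_l=(e_l-e_{l-1})^{1/2}$ satisfies
$\sum_l\sup_{|x|\le1}\|\tau_x(f_l)-f_l\|<\infty$. Then
\[
\Sigma_\eta=\sum_l\Theta_lf_l
\]
converges strictly, and it is an isometry because the ranges of the
$\Theta_l$ are orthogonal. If $\sigma(\xi,\eta)=0$, the series for
$\tau_{sx_\xi}(\Sigma_\eta)-\Sigma_\eta$ converges in norm, locally
uniformly in $s$. So $\Sigma_\eta$ is flat along $\xi$. If
$\sigma(\xi,\eta)\neq0$, the terms of the series for $\Sigma_\eta^*$ lie in
$\fJ$ and have summable seminorms $|\cdot|_\xi$. So $\Sigma_\eta^*$ is thin
along $\xi$.

Choose a basis $\eta_1,\dots,\eta_r$ of $F$ outside $Z$. Put
$\Sigma=\Sigma_{\eta_r}\cdots\Sigma_{\eta_1}$, with $k$ replaced by $1$ in
all factors except $\Sigma_{\eta_1}$. Then $\Sigma$ is flat along $F^\perp$.
For any other $\xi$, consider the largest $l$ with
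$\sigma(\xi,\eta_l)\ne0$. In $\Sigma^*$ the factor $\Sigma_{\eta_l}^*$ is
thin and all factors to its right are flat, so $\Sigma^*$ is thin. Hence
$w_F=1+\Sigma(B-1)\Sigma^*$ has the required properties.

The product $w_Fw_E^*$ has index $0$. So it is congruent modulo $\fJ$ to a
unitary $\Gamma\in\fM$, either by (D) or, for an isotropic plane, because
its winding number vanishes. The assertions about $d^\infty_\xi$ and $\nu_I$
follow. Since $d^\infty_\xi(\Gamma)=0$, the commutator $[\Gamma,R_\xi]$ is a
norm limit of commutators $[K,R_\xi]$ with $K\in\fJ$. Therefore
$\Gamma R_\xi\Gamma^*-R_\xi\in\fJ_{E+\RR\xi}$, and likewise for $\Gamma^*$.
Thus $\Ad\Gamma$ is an automorphism with the stated relation to $\cP_H$. As
$\dim E\ge2$, it fixes the characters belonging to lines, so it lies in
$\Aut_0$ by part (i).
\end{proof}

\subsection{A uniform estimate}

Lemma~\ref{lift} is not uniform in $E$, and small corrections made on many
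subspaces could add up on a larger one. We prevent this by moving the
corrections into general position.

\begin{lemma}\label{unif}
For each $k$ there is a constant $C_k$, depending only on $k$ and $\dim Y$,
with the following property. Let $\eps,\delta>0$, and let $v\in\fR_Y$ be a
unitary with $d(\cP_Fv)\le\eps$ whenever $\dim F\le k$. Then there is a
unitary $v'\in\fR_Y$ with $d(v')\le C_k\eps$ and
$\|\cP_F(v-v')\|\le\delta$ whenever $\dim F\le k$.
\end{lemma}

\begin{proof}
First let $v=u_1\cdots u_L$, where $u_i\in1+\fJ_{F_i}$ are unitaries with
$d(u_i)\le\eps$ and the $F_i\subset Y$ are distinct subspaces of dimension
$k\ge1$. Put $r=\dim Y$. We show that the constant $r+2$ works in this case.

Choose $0\ne\eta_i\in F_i$, and choose $c_i\in Y^*$ such that no $r+1$ of the
hyperplanes $\{y:(y+c_i)(\eta_i)=0\}$ have a common point. Let $z_n$ be the
ordered product of the $\tau_{nc_i}(u_i)$ over any fixed set of indices. We
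claim that $\limsup d(z_n)\le r\eps$.

Put $A_n=[z_n,(\phi(\xi_j)+t_n-i)^{-1}]$ with arbitrary $t_n$. The maps
$y\mapsto\tau_y(A_n)$ are equicontinuous. If $G$ is a finite rank operator
on the Schr\"odinger space of $Y$, with Weyl transform $g\in L^2(Y)$ of norm
$1$, then for suitably normalized $dy$
\[
\int_{Y^*}\tau_y(G)^*A_n\tau_y(G)\,dy
=\int_Y|g(\eta)|^2\,W(\eta)^*A_nW(\eta)\,d\eta .
\]
If $|g|^2$ is concentrated near $0$, the right side is close to $A_n$,
uniformly in $n$. The left side has norm at most
$\sup_y\|\Pi\tau_y(A_n)\Pi\|$, where $\Pi$ is the range projection of $G$.
So it suffices to bound the weak limit points of $\tau_{y_n}(A_n)$ for
arbitrary $y_n$. Along a subsequence, each $\tau_{y_n+nc_i}(u_i)$ converges
*-strongly to a shift of $u_i$ or, if $(y_n+nc_i)|_{F_i}\to\infty$, to $1$.
By the choice of the $c_i$, the first alternative occurs for at most $r$
indices. The shifted resolvent converges *-strongly to a shift of
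$R_{\xi_j}$ or to $0$. So the limit has norm at most $r\eps$, which proves
the claim. After rescaling the $c_i$, all ordered subproducts $z$ of the
$\tau_{c_i}(u_i)$ satisfy $d(z)\le(r+1)\eps$.

Let $e^i\in\fR_\infty$ be given by an approximate unit of $\fJ_{F_i}$. By
\eqref{est} these elements commute with $\fR$. Passing successively to
subsequences, we can arrange that they commute with each other. Put
$s_i=\min(1,\sum_{l\neq i}e^l)$. Let $\tilde u_i$ be the unitary obtained by
substituting $s_i$ for $s$ in the norm continuous function
$s\mapsto\tau_{sc_i}(u_i)$, and put $\tilde v=\tilde u_1\cdots\tilde u_L$.

In an irreducible representation of the C*-algebra generated by $\fR$ and
the $e^i$, the latter are scalars. If $e^i\neq1$, then $\fJ_{F_i}$ is
annihilated and $\tilde u_i=1$. If $e^i=1$ for at least two indices, then
all $s_i$ equal $1$. So $\tilde v$ acts as a shift of a single $u_i$ or as
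one of the subproducts above. Hence
$\|[\tilde v,R_{\hat\xi_j}]\|\le(r+1)\eps$. Moreover,
$\fJ_{F_l}\fJ_{F_i}\subset\fJ_{F_l+F_i}$ for $l\neq i$, and this algebra is
annihilated by all $\cP_F$ with $\dim F\le k$. So $\tilde v-v$ tends to $0$
modulo the common kernel of these $\cP_F$. A sufficiently late term of a
unitary representative of $\tilde v$ is the desired $v'$.

For general $v$ we use induction on $k$, taking $v'=\cP_0v$ for $k=0$. Let
$v''$ be obtained for $k-1$ and a tolerance $\delta'$, and put $z=v''^*v$.
Let $F\subset Y$ have dimension $k$. By \eqref{dist}, $\cP_Fz$ is within
$O(\delta')$ of a unitary $u_F\in1+\fJ_F$. By \eqref{fin}, we can take
$u_F=1$ for all but finitely many $F$. For small $\delta'$ we have
$d(u_F)\le(C_{k-1}+2)\eps$. Apply the special case to $\prod_Fu_F$ and
multiply the result on the left by $v''$.
\end{proof}

\subsection{Completion of the proof}

Let $\alpha\in\Aut_0$, and let $\xi_1,\dots,\xi_m\in X$. Since the
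resolvents generate $\fR$, it suffices to approximate $\alpha$ on the
$R_{\xi_j}$. For large $Y$, the element $\alpha_Y(R_{\xi_j})$ is as close to
$\alpha(R_{\xi_j})$ as we wish. By Lemma~\ref{impl} we may therefore assume
that $\alpha=\Ad U$ with $U\in\fW_Y$. Consider the following statement.
\begin{itemize}
\item[$(A_k)$] For every $\eps>0$ there is a unitary $u\in\fR_Y$ such that
$d(\cP_F(u)^*U_F)\le\eps$ for all $F\subset Y$ with $\dim F\le k$.
\end{itemize}
It is trivial for $k=0$. Assuming $(A_{k-1})$, we show that $(A_k)$ holds
after $U$ has been multiplied by finitely many vortices and their inverses.
We also show that none are needed if $\alpha$ acts trivially on $K_0(\fR)$.

Choose unitaries $u_n$ as in $(A_{k-1})$ with $\eps=2^{-n}$. We can arrange
that $d(u_n^*u_{n+1})\le C_{k-1}2^{1-n}$. Indeed, given $u_n$, take $u'$ for
$\eps=2^{-n-2}$, apply Lemma~\ref{unif} to $v=u_n^*u'$ with
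$\delta=2^{-n-3}$, and put $u_{n+1}=u_nv'$. Then the elements
\[
D_{j,n}=U^*u_nR_{\hat\xi_j}u_n^*U-R_{\hat\xi_j}\in\fR
\]
converge in norm to some $D_j$. By \eqref{loc}, $\cP_HD_{j,n}=0$ if
$\hat\xi_j\notin H$, and
\begin{equation}\label{defect}
\|\cP_{F+\RR\hat\xi_j}D_{j,n}\|=d_j(\cP_F(u_n)^*U_F),\qquad F\subset Y.
\end{equation}

Let $E\subset Y$ have dimension $k$, and put $U_n'=\cP_E(u_n)^*U_E$. By
\eqref{defect}, $\|\cP_HD_{j,n}\|\le2^{-n}$ for every proper subspace $H$ of
$E+\RR\hat\xi_j$. So by \eqref{dist}, the element
$U_n'^*R_{\hat\xi_j}U_n'-R_{\hat\xi_j}$ is within $2^{-n}$ of
$\fJ_{E+\RR\hat\xi_j}$. The approximate unit $e_l$ of $\fJ_E$ acts as an
approximate unit on this algebra. Hence
$\limsup_ld(U_n'(1-e_l))\le2^{-n}$. Choose $c_n$ as in Lemma~\ref{cont},
with $d(c_n)\to0$. Then $V_n=U_n'c_n$ lies in $M(\fJ_E)$, and
$d^\infty(V_n)\to0$.

By Lemma~\ref{index} and \eqref{loc}, we have for large $n$
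\[
\nu_I(V_n)=[U_Ep_IU_E^*]-[p_I]
=(\cP_{E+H_I})_*\bigl(\alpha_*[p_I]-[p_I]\bigr).
\]
So $\nu_I(V_n)$ is the component of $\alpha_*[p_I]-[p_I]$ in
$K_0(\fJ_{E+H_I})$. It does not depend on $n$, and it vanishes for all but
finitely many $E$. It vanishes for all $E$ if $\alpha_*$ is the identity.

By Lemmas~\ref{lift} and \ref{vortex}, the nonzero indices can be cancelled
by multiplying $U$ on the right by powers of vortices $\Gamma_{E,F}$ with
$\dim E=k$. This multiplies each $U_E$ with $\dim E=k$ by the vortices
belonging to $E$, and it leaves the implementers of smaller subspaces
unchanged. So the preceding statements remain valid with the same $u_n$, and
we may assume that all indices vanish.

Let $\eps>0$. The limit $D_j$ is annihilated by $\cP_H$ for all proper
subspaces $H$ of the spaces $E+\RR\hat\xi_j$. By \eqref{fin} and
\eqref{defect}, there is a finite set $\mathcal E$ of subspaces of dimension
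$k$ such that $d(\cP_E(u_n)^*U_E)\le\eps$ for large $n$, uniformly in
$E\notin\mathcal E$. For $E\in\mathcal E$, Lemma~\ref{lift} provides
unitaries $u_{E,n}\in1+\fJ_E$ with $d(u_{E,n}^*\cP_E(u_n)^*U_E)\to0$. We
have $\cP_F(u_{E,n})=1$ unless $F\supset E$. So for large $n$ the unitary
$u_n\prod_{E\in\mathcal E}u_{E,n}$ establishes $(A_k)$.

For $k=\dim Y$ we obtain a product $\Gamma$ of powers of vortices and
unitaries $u\in\fR_Y$ with $d(u^*U\Gamma)$ arbitrarily small. If $\alpha$ is
trivial on $K_0(\fR)$, then $\Gamma=1$, and $\Ad u$ approximates $\alpha$ on
the $R_{\xi_j}$. Conversely, approximately inner automorphisms fix all
characters and all classes in $K_0(\fR)$. This proves (ii).

For general $\alpha$, we apply the result to $U^*$ in place of $U$. It makes
$d(u^*U^*\Gamma)=d(\Gamma^*Uu)$ arbitrarily small. To put the inner factor
on the other side, note that Lemma~\ref{index} is not needed for this: the
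unitary $\Gamma^*U\in\fW_Y$ normalizes $\fR_Y$, so
$\Gamma^*Uu=u'^*\Gamma^*U$ for some unitary $u'\in\fR_Y$. Hence
$\Ad(\Gamma u')$ approximates $\alpha$ on the $R_{\xi_j}$. This proves the
density statement in (iii).

Finally, let $\gamma$ be a product of nonzero powers of distinct vortices,
and let $Y$ contain all the subspaces involved. Among the pairs $(E,F)$ that
occur, choose one with $E$ minimal and, for this $E$, with $F$ minimal. Let
the $\xi_j$ span $Y\cap F^\perp$, and let $I=\{1,\dots,m\}$. Then
$\theta_{F'}(I)=1$ if and only if $F'\subset F$. By Lemmas~\ref{index} and
\ref{vortex}, $(\cP_{E+H_I})_*(\gamma_*[p_I]-[p_I])$ is the exponent of
$\Gamma_{E,F}$, which is nonzero. So $\gamma$ is not approximately inner.
This completes the proof of the theorem.

\section{Concluding remarks}

We have found complete invariants and a set of topological generators for
the automorphisms of the resolvent algebra of any infinite system. Modulo
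the approximately inner automorphisms, the automorphism group is a
semidirect product of the affine symplectic group and a normal subgroup.
This normal subgroup acts faithfully on the free abelian group $K_0(\fR)$,
and the vortices generate a dense subgroup of it.

\medskip
The theorem restricts the possible interactions. Let $t\mapsto\alpha_t$ be
any pointwise norm continuous path of automorphisms starting at the
identity, such as an evolution in the interaction picture. It acts trivially
on $K_0(\fR)$. Let $T_t$ be its linear part, and let $p\in\fJ_Y$ be a
minimal projection, where $Y$ is a nondegenerate plane. Then
$\cP_Y\alpha_t(p)=0$ unless $T_tY=Y$. So $T_t$ fixes all these planes, hence
all lines. Thus $T_t=\pm1$, and continuity gives $T_t=1$. Shifts are
homotopic to the identity, so (ii) shows that each $\alpha_t$ is a shift
composed with an approximately inner automorphism. The lattice dynamics in
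\cite{BuGr,Bu2} are obtained from a free dynamics by limits of inner
perturbations. At each time, and up to a shift, every evolution which is
pointwise norm continuous relative to a free one is such a limit.

\medskip
Two questions remain open. First, we have determined the image of $\Aut_0$
in the automorphism group of $K_0(\fR)$ only up to closure. We have not
decided which infinite families of vortex indices belong to a single
automorphism. Second, the theorem does not cover finite systems, since
Lemma~\ref{impl} requires spectators. The proof does apply to those
automorphisms of $\fR_Y$ which have the form $\alpha_Y$, with
$\alpha\in\Aut_0$ an automorphism of an infinite system. They are limits of
products of vortices and inner automorphisms of $\fR_Y$.

\end{document}
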